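\documentclass{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Higher order representation stability and $\cE_1$-cells}
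\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the Miller--Wilson conjecture on higher order representation stability for ordered configuration spaces: on a punctured orientable surface of positive genus it fails in every order $d\geq 3$. We also show that on these surfaces the stable range of secondary representation stability is at least quadratic and at most cubic.
\end{abstract}

\maketitle

\section{Introduction}

Stability theorems for configuration spaces are statements about generators, and a small cell structure is a good place to look for generators. Klang, Kupers and Miller \cite{KKM} found one by sorting configurations into vertical columns. As an $\cE_1$-algebra, the free $\cE_2$-algebra on a point needs just one cell of each rank $r\geq1$, of dimension $r-1$, corresponding to a column of $r$ points. In this paper we filter configurations on a surface by columns, cut the resulting algebra off at rank two, and use it to disprove a conjecture of Miller and Wilson.

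One definition is needed to state our results. Let $M$ be the closed oriented surface of genus $g$ with $b\geq 1$ points removed, and let $F_n(M)$ be its space of ordered configurations of $n$ points; we call $n$ the \emph{rank}. The groups $H_*(F_n(M);\bQ)$ form a symmetric sequence $\cH(M)$. An embedding $\bR^2\sqcup M\hookrightarrow M$ which inserts a disk near a puncture makes it a module over $\cH(\bR^2)$. The latter is the free graded-commutative algebra in symmetric sequences on the groups
\[\cL_r\coloneqq H_{r-1}(F_r(\bR^2);\bQ),\qquad r\geq 1.\]
Thus $\cL_1$ adds a point, $\cL_2$ adds a pair of points orbiting each other, and so on. Let $Q_d(M)$ be the quotient of $\cH(M)$ by the images of the actions of $\cL_1,\ldots,\cL_d$, and let $Q_\infty(M)$ be the quotient by the images of all the $\cL_r$. Following \cite{MW}, we define
\[\cW[d]_i(M)\coloneqq\text{the part of $Q_{d-1}(M)$ in ranks $n$ and degrees }\frac{(d-1)n+i}{d}.\]
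This is a module over the algebra generated by $\cL_d$. Its module of indecomposables is the part of $Q_d(M)$ in the same ranks and degrees, so it is finitely generated if and only if that part vanishes in all large ranks.

Finite generation of $\cW[1]_i(M)$ is ordinary representation stability \cite{CEF}. Finite generation of $\cW[2]_i(M)$ is \emph{secondary representation stability}, the main theorem of \cite{MW}. Miller and Wilson conjectured that $\cW[d]_i(M)$ is finitely generated for all $d$ and $i$ \cite[Section 3.6]{MW}. This holds when $g=0$, and we show that it fails for every other genus.

\begin{theorem}\label{thm:main}
Let $g\geq1$. For all $m\geq1$ and $t\geq0$, the symmetric sequence $Q_\infty(M)$ is non-zero in rank $n=3m+2t+2g-1$ and degree $n-m$. Consequently, for every $d\geq3$ the module $\cW[d]_{2g-1}(M)$ is not finitely generated.
\end{theorem}

The second statement follows from the first by taking $m$ even and $2t=(d-3)m$, so that $n=dm+2g-1$. For example, on the once-punctured torus $\cW[3]_1$ needs a new generator in each of $H_3(F_4)$, $H_5(F_7)$, $H_7(F_{10})$, and so on. Since indecomposables commute with $-\otimes\bQ$, finite generation also fails with integer coefficients.

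The proof of secondary representation stability in \cite{MW} relies on a Noetherianity theorem of Nagpal, Sam and Snowden \cite{NSS}, and gives no stable range. Miller and Wilson conjectured a range which is linear in $i$. We show that there is no such range, and give an explicit polynomial one.

\begin{theorem}\label{thm:range}
Let $g\geq1$ and $i\geq1$. The largest rank $n_i$ in which $\cW[2]_i(M)$ has non-zero indecomposables satisfies
\[\frac{i^2}{4g}<n_i\leq 9i(2i+1)(6i+1).\]
\end{theorem}

The closest earlier work is that of Ho \cite{Ho}. He proved the conjectures of Miller and Wilson when certain products on cohomology vanish, and bounded \emph{derived} indecomposables in general. In positive genus the cup product on $H^*_c(M)$ is non-zero, and it is the source of all our classes. Wawrykow \cite{Waw} showed that for the once-punctured torus $\cW[2]_2$ is neither free nor eventually zero, and is generated in ranks $\leq4$. He used calculations of Pagaria \cite{Pag}, who constructed non-zero classes for the torus by representation-theoretic methods. To our knowledge, the conjecture was open for each $g\geq1$ and $d\geq3$, and no explicit stable range was known for general $i$.

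In Proposition \ref{prop:model} we use columns to obtain a chain model for $\cH(M)$ as a module. Its part built from generators of rank $\leq2$ is a direct summand, whose homology is given by a theorem of Sam, Snowden and Weyman \cite{SSW}. In Section \ref{sec:two} we find indecomposable classes in this summand, and show that they stay non-zero after multiplication by Pfaffians. Theorem \ref{thm:range} is proved in Section \ref{sec:secondary}.

\begin{remark}
The complex in Proposition \ref{prop:model} is a form of the Lie algebra model of Totaro, Getzler and Knudsen \cite{Tot,Get,Kn}. The decomposition by columns goes back to Fox and Neuwirth \cite{FN}, and was used for ordered configurations on surfaces in \cite{Mor,BMW}. The $\Tor$ groups in its proof are an instance of representation homology \cite{BRY}. We give the derivation because we need the module structure, and claim no novelty for the complex.
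\end{remark}

\tableofcontents

\section{Recollections of polynomial functors and Littlewood complexes}\label{sec:recollections}

Our theorems concern the vanishing of vector spaces, so from now on we take coefficients in $\bC$.

For a symmetric sequence $X$ of graded vector spaces and a finite-dimensional vector space $U$, put
\[X[U]\coloneqq\bigoplus_{n\geq0}X(n)\otimes_{\fS_n}(\Sigma^{-1}U)^{\otimes n}.\]
By Schur--Weyl duality, this is a symmetric monoidal equivalence onto the category of graded functors which are direct sums of Schur functors $S_\lambda(U)$. The summand $S_\lambda(U)$ has rank $|\lambda|$. Whenever we decompose a value of such a functor, we take $\dim U$ to be at least the rank in question.

We write $\ell(\lambda)$ for the number of rows of a partition and $\delta(\lambda)$ for the number of its diagonal boxes. The \emph{content} $\mathrm{ct}(x)$ of a box $x$ is its column minus its row. Let $L=\bigoplus_{r\geq1}L_r$ be the free Lie algebra on $U$, graded by rank, so that $L_1=U$ and $L_2=\Lambda^2U$. We use the following standard facts.

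\begin{enumerate}[\indent (a)]
\item If $S_\lambda\subset S_\mu\otimes S_\nu$, then $\ell(\lambda)\leq\ell(\mu)+\ell(\nu)$, and $\mu_a\leq\lambda_a\leq\mu_a+\nu_1$ for all $a$.
\item Sums of Schur functors can be evaluated on super vector spaces, exactly and compatibly with tensor products. On a space of dimension $(h|h)$, the functor $S_\lambda$ is non-zero if and only if $\delta(\lambda)\leq h$ \cite{BR}.
\item For $r\geq3$, each $S_\lambda\subset L_r$ has $\ell(\lambda)\leq r-1$. Indeed, the multiplicity of $\Lambda^r$ is the dimension of $L_r$ evaluated on an odd line, and $[\theta,[\theta,\theta]]=0$ for an odd element $\theta$.
\end{enumerate}

Now fix $g\geq1$, a symplectic vector space $V$ of dimension $2g$, and a vector space $E$. The symplectic form gives an inclusion $\Lambda^2E\subset\Sym^2(E\otimes V)$, and hence a Koszul complex
\[K^0\coloneqq\Lambda(\Lambda^2E)\otimes\Sym(E\otimes V),\]
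graded by exterior degree. Its $\GL(E)$-multiplicity spaces are called \emph{Littlewood complexes}.

\begin{definition}
We define \emph{admissible} partitions $\mu$, together with a partition $\tau(\mu)$ and an integer $\iota(\mu)$, by recursion. If $\ell(\mu)\leq g$, then $\mu$ is admissible, $\tau(\mu)=\mu$ and $\iota(\mu)=0$. Otherwise let $R$ be the border strip of $2(\ell(\mu)-g-1)$ boxes starting at the first box of the last row. Then $\mu$ is admissible if $R$ exists, is non-empty, and $\mu\setminus R$ is an admissible partition. In that case
\[\tau(\mu)=\tau(\mu\setminus R),\qquad\iota(\mu)=\iota(\mu\setminus R)+c(R),\]
where $c(R)$ is the number of columns which $R$ meets. We also put $j(\mu)\coloneqq|\mu|-2\iota(\mu)$.
\end{definition}

Let $V_\tau$ be the irreducible representation of $\Sp(V)$ of highest weight $\tau$.

\begin{theorem}[{Sam--Snowden--Weyman \cite[Section 3]{SSW}}]\label{thm:ssw}
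There is an isomorphism of representations of $\GL(E)\times\Sp(V)$
\[H_m(K^0)\cong\bigoplus_{\mu\text{ admissible},\ \iota(\mu)=m}S_\mu(E)\otimes V_{\tau(\mu)}.\]
\end{theorem}

The summand indexed by $\mu$ lies in symmetric degree $j(\mu)$. In particular $V_{\tau(\mu)}$ occurs in $V^{\otimes j(\mu)}$, so
\begin{equation}\label{eqn:j-tau}j(\mu)\geq|\tau(\mu)|.\end{equation}

\begin{lemma}\label{lem:strips}
Let $\mu$ be admissible and $\tau=\tau(\mu)$.
\begin{enumerate}[\indent (i)]
\item $\sum_{x\in\mu}(2\,\mathrm{ct}(x)+2g+1)=\sum_{x\in\tau}(2\,\mathrm{ct}(x)+2g+1)$.
\item If $j(\mu)<|\tau|+2g$, then $\ell(\mu)\leq\iota(\mu)+2g$.
\item $\delta(\mu)\leq j(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three statements are clear if $\ell\coloneqq\ell(\mu)\leq g$. Otherwise the contents of the strip $R$ are the consecutive integers from $1-\ell$ to $\ell-2g-2$. Their average is $-(2g+1)/2$, which gives (i) by induction.

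The strip ends at the last box of some row $\rho$, in column $c(R)$. Comparing contents gives $c(R)-\rho=\ell-2g-2$, and therefore
\begin{equation}\label{eqn:j-step}j(\mu)-j(\mu\setminus R)=|R|-2c(R)=2(g+1-\rho).\end{equation}
If $\rho=1$, then \eqref{eqn:j-step} and \eqref{eqn:j-tau} for $\mu\setminus R$ give $j(\mu)\geq|\tau|+2g$. So under the hypothesis of (ii) we have $\rho\geq2$, and then $\ell\leq c(R)+2g\leq\iota(\mu)+2g$.

For (iii), remove strips for as long as they reach the first row. Suppose there are $u$ such strips and that $\mu'$ remains, so that $j(\mu)=j(\mu')+2gu$. We claim that $\mu'_1=\tau_1$. This is clear if $\ell(\mu')\leq g$. Otherwise the next strip ends below the first row, so $\ell(\mu')-2g-2<\mu'_1-1$. This inequality persists as the number of rows decreases, so no later strip reaches the first row, which proves the claim. A strip contains at most one diagonal box, so $\delta(\mu)\leq u+\tau_1\leq u+j(\mu')\leq j(\mu)$.
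\end{proof}

\section{Filtering by vertical lines}

In this section $g\geq0$ is arbitrary. Let $\omega$ be the intersection form on $H_1(M)$. We give
\[C\coloneqq\Lambda(L)\otimes\Sym(L\otimes H_1(M))\]
the $\Lambda(L)$-linear differential
\[\partial(\zeta\otimes y_1\cdots y_j)=\sum_{u<u'}\omega(v_u,v_{u'})\,\zeta\wedge[x_u,x_{u'}]\otimes y_1\cdots\widehat{y}_u\cdots\widehat{y}_{u'}\cdots y_j,\]
where $y_u=x_u\otimes v_u$. We always denote the rank by $n$, the exterior degree by $m$ and the symmetric degree by $j$.

\begin{proposition}\label{prop:model}
There is an isomorphism $\cH(M)[U]\cong H(C)$, natural in $U$, which takes $H_{n-m}(F_n(M))$ to the part of rank $n$ and exterior degree $m$. Up to sign, it takes the action of $\cL_r$ to multiplication by $L_r\subset\Lambda^1(L)$.
\end{proposition}

For a finite pointed complex $Y$ and a finite set $S$, let $Y^{[S]}$ be the quotient of $Y^{\wedge S}$ by the subspace where two coordinates agree. It is the one-point compactification of the space of $S$-labelled configurations in $Y\setminus\{*\}$. The symmetric sequence $\Phi(Y)(S)\coloneqq\widetilde H_*(Y^{[S]})$ is a homotopy-invariant functor of $Y$, and $\Phi(Y\vee Y')=\Phi(Y)\otimes\Phi(Y')$. The fold map makes each $\Phi(Y)$ a commutative algebra, and the pinch map makes $A\coloneqq\Phi(S^1)$ a Hopf algebra.

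Let $M^+$ be the one-point compactification of $M$. By Poincar\'e duality, the group $\Phi(M^+)(n)_{n+m}$ is dual to $H_{n-m}(F_n(M))$. The action of $\cH(\bR^2)$ is dual to the map induced by the collapse $M^+\to S^2\vee M^+$.

Cutting $M$ along $2g+b-1$ arcs leaves a disk. This exhibits $M^+$ as the reduced mapping cone of a map $\gamma\colon S^1\to\Gamma$ to a wedge of $2g+b-1$ circles. The first $2g$ circles may be chosen so that $\gamma$ represents $\prod_{u=1}^g[a_u,b_u]$. The remaining circles, which join different punctures, cancel from this word. We view the disk as a square with three sides collapsed to the basepoint and the right side attached along $\gamma$, and we insert $\bR^2$ as its left half.

\begin{lemma}\label{lem:bar}
The group $\Phi(M^+)(n)_{n+m}$ is the rank $n$ part of $\Tor^A_m(\bC,\Phi(\Gamma))$, where $A$ acts through $\gamma$. The coaction of $\Phi(S^2)=\Tor^A(\bC,\bC)$ is induced by deconcatenation in the bar complex.
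\end{lemma}

\begin{proof}
The mapping cone is the geometric realization of the two-sided bar construction $[m]\mapsto(S^1)^{\vee m}\vee\Gamma$, and $(-)^{[S]}$ commutes with geometric realization. The $m$th skeleton of $(M^+)^{[S]}$ consists of those configurations which meet at most $m$ vertical lines of the open square. The $E^1$-page of this filtration is the normalized bar complex, with $m$th term $\overline A^{\otimes m}\otimes\Phi(\Gamma)$. Configuration spaces of $n$ points in a union of open intervals are unions of open $n$-cells, so in rank $n$ this term lies in total degree $n+m$. Thus the spectral sequence has a single row, which gives the first claim.

The collapse map respects the filtrations by the number of occupied lines. The position of $m$ lines is a point of the simplex $\{0<x_1<\cdots<x_m<1\}$. The collapse restricts its fundamental class to the $m+1$ open subsets on which the first $u$ lines lie in the left half and the others in the right half, for $0\leq u\leq m$. This is deconcatenation.
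\end{proof}

For $M=\bR^2$, the dual of this bar complex is a tensor algebra with one free $\fS_r$-orbit of generators in each rank $r$, of degree $r-1$. These are the columns of \cite{KKM}.

\begin{proof}[Proof of Proposition \ref{prop:model}]
Evaluate Lemma \ref{lem:bar} on $U^*$. The components of $F_n(\bR)$ are the linear orders, so $A[U^*]$ is the tensor coalgebra on $U^*$ with the shuffle product. This is the graded dual of the enveloping algebra of $L$, that is, the ring of functions on the prounipotent group $G=\exp(\widehat L)$. Likewise $\Phi(\Gamma)[U^*]$ is the ring of functions on $G^{2g+b-1}$, and $\gamma$ induces pullback along the word map to $G$.

Use the logarithm to identify $G$ with $\widehat L$. Then $A[U^*]$ is the polynomial ring $\Sym(L^*)$ on the graded dual of $L$, and the word map is given by a Lie series
\[\textstyle\sum_u[a_u,b_u]+(\text{terms of degree}\geq3).\]
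There is an automorphism of the completed free Lie algebra on the $a_u$ and $b_u$ which carries $\sum_u[a_u,b_u]$ to this series (compare \cite{Mas}). It is constructed degree by degree: an error in degree $k+1\geq3$ can be written as $\sum_u([x_u,b_u]+[a_u,y_u])$ with $x_u,y_u$ of degree $k$, and is removed by adding $x_u$ and $y_u$ to the images of $a_u$ and $b_u$. This automorphism induces a change of coordinates on $\widehat L^{2g}$ which is natural in $U$. So, without changing the isomorphism class of the $A[U^*]$-module $\Phi(\Gamma)[U^*]$, we may replace the word map by its quadratic part.

Dualizing Lemma \ref{lem:bar} identifies $\cH(M)[U]$ with $\Ext_{\Sym(L^*)}(\Phi(\Gamma)[U^*],\bC)$, with the Yoneda action of $\Ext_{\Sym(L^*)}(\bC,\bC)=\Lambda(L)$. The Koszul complex computing this module is $C$. Finally, $\cL_r$ is the part of $\cH(\bR^2)$ with $n=r$ and $m=1$, which is $L_r$.
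\end{proof}

Under this isomorphism, $\cW[d]_i(M)$ lies on the line $n=dm+i$.

\begin{remark}
If $g=0$ then $\partial=0$, so $Q_d(M)[U]=\Lambda(L_{>d})\otimes\Sym(L\otimes H_1(M))$. This vanishes unless $n\geq(d+1)m$. So for planar surfaces $\cW[d]_i(M)$ is generated in ranks $\leq(d+1)i$, as expected.
\end{remark}

\section{Cutting off at rank two}\label{sec:two}

From now on $g\geq1$. If $J\subset H_1(M)$ is the radical of $\omega$, then $C$ is the tensor product of the complex for $b=1$ with $\Sym(L\otimes J)$, and the differential and the action involve only the first factor. Thus $Q_\infty(M)$ contains its analogue for $b=1$ as a summand, and \emph{in this section we assume that $b=1$}.

The differential does not involve $\Lambda(L_1)$. So $C=\Lambda(L_1)\otimes\overline C$ and $Q_1(M)[U]=H(\overline C)$, where
\[\overline C\coloneqq\Lambda(L_{\geq2})\otimes\Sym(L\otimes H_1(M)).\]
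It is convenient to work with the graded dual $K$ of $\overline C$. Putting $E=U^*$ and $V=H_1(M)^*$, it is the Koszul complex
\[K=K^0\otimes N,\qquad N\coloneqq\Lambda(L^*_{\geq3})\otimes\Sym(L^*_{\geq2}\otimes V).\]
This is a commutative differential graded algebra with an action of $\GL(E)\times\Sp(V)$. Its differential preserves $n$, lowers $m$ by one and raises $j$ by two. The elements of $L_{\geq2}$ act by contraction on the exterior factors. We call a class in $H(K)$ \emph{primitive} if all these contractions annihilate it. The primitive classes form the dual of $Q_\infty(M)[U]$.

The differential preserves the \emph{excess} $n-2m-j$. An exterior generator in $L_r^*$ has excess $r-2$ and a symmetric generator in $L_r^*\otimes V$ has excess $r-1$. So $K^0$ is precisely the part of excess zero, and is a direct summand of $K$. Filtering by the number $q$ of exterior generators from $N$ gives an equivariant spectral sequence, finite in each rank,
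\begin{equation}\label{eqn:ss}H(K^0)\otimes N\Longrightarrow H(K),\end{equation}
all of whose differentials strictly decrease $q$.

\begin{definition}
For $s,k\geq0$, let $\lambda(s,k)$ be the partition with $k+1$ rows of length $s+k$ followed by $s+2g$ rows of length $k$.
\end{definition}

\begin{lemma}\label{lem:primitive}
The partition $\lambda=\lambda(s,k)$ is admissible, with
\[\tau(\lambda)=(s),\qquad\iota(\lambda)=ks+\binom{k+1}{2},\qquad j(\lambda)=s+2gk.\]
The summand $S_\lambda(E)\otimes V_{(s)}\subset H(K^0)\subset H(K)$ consists of primitive classes.
\end{lemma}

\begin{proof}
For $k=0$ we have $\lambda=(s)$ and $m=0$, and there is nothing to prove. For $k\geq1$ we have $\ell(\lambda)=s+k+2g+1$, so the strip has $2(s+k+g)$ boxes. It is therefore the entire rim of $\lambda$. It meets $s+k$ columns, reaches the first row, and leaves $\lambda(s,k-1)$. The formulas follow by induction, using \eqref{eqn:j-step}.

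Contraction with $L_{\geq3}$ vanishes on $K^0$. Contraction with $L_2$ gives an equivariant map
\[S_\lambda(E)\otimes V_{(s)}\longrightarrow\Lambda^2E\otimes H(K^0).\]
Suppose it is non-zero. By Theorem \ref{thm:ssw} and Pieri's rule, there is an admissible $\mu$ with $\tau(\mu)=(s)$, obtained from $\lambda$ by removing two boxes in different rows. By Lemma \ref{lem:strips}(i), the contents of these boxes add up to $-2g-1$.

The corners of $\lambda$ have contents $-s-2g-1$ and, if $s>0$, also $s-1$. We must remove either both corners, or one corner together with the box above it. The contents then add up to $-2g-2$, to $-2s-4g-1$, or to $2s-1$. None of these equals $-2g-1$.
\end{proof}

The case $k=1$ already shows that $\cW[3]_{2g-1}(M)$ is not finitely generated. To reach all $d$, we need to raise the rank of these classes without changing $m$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
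Put $s=m-1$ and $\lambda=\lambda(s,1)$, so that
\[\iota(\lambda)=m,\qquad j(\lambda)=s+2g,\qquad|\lambda|=3m+2g-1,\qquad\ell(\lambda)=m+2g+1.\]
Choose a symplectic basis of $V$ with first pair $v,v'$. By \emph{weight} we mean the weight for the one-parameter subgroup of $\Sp(V)$ which scales $v$ by $z$ and $v'$ by $z^{-1}$, and fixes the other basis vectors. The largest weight of $V_\tau$ is $\tau_1$.

The $2t\times2t$ Pfaffians span a subspace
\[\Lambda^{2t}E\subset\Sym^t(\Lambda^2E\otimes v)\subset N.\]
Its elements are cycles of exterior degree $0$, symmetric degree $t$, excess $t$ and weight $t$. Multiplication by them commutes with all contractions. So their products with the classes of Lemma \ref{lem:primitive} are primitive, of rank $3m+2t+2g-1$ and exterior degree $m$. It remains to show that one of these products is non-zero.

On the first page of \eqref{eqn:ss}, the products span $S_\lambda(E)\otimes\Lambda^{2t}E\otimes V_{(s)}$, in filtration $q=0$. In weight $s+t$, this contains a Schur functor $S_\nu(E)$ with
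\[\ell(\nu)=m+2g+1+2t,\]
obtained by appending $2t$ rows of length one to $\lambda$. We show that it cannot be hit by a differential.

If it were hit, then $S_\nu(E)$ would occur in weight $s+t$ in a summand
\[S_\mu(E)\otimes V_{\tau(\mu)}\otimes N'\]
of the first page, of exterior degree $m+1$, symmetric degree $s+2g+t-2$ and excess $t$. Here $N'\subset N$ is spanned by products of $p$ symmetric and $q\geq1$ exterior generators, of specified ranks. Comparing degrees gives
\[\iota(\mu)=m+1-q,\qquad j(\mu)=s+2g+t-2-p.\]
The weights of $N'$ are at most $p$, so $|\tau(\mu)|\geq s+t-p$. Thus $j(\mu)<|\tau(\mu)|+2g$, and Lemma \ref{lem:strips}(ii) gives
\[\ell(\mu)\leq m+1-q+2g.\]

Each generator of $N$ has positive excess, so $p+q\leq t$. Moreover, each contributes at most one more row than its excess. For a symmetric generator this holds because $L_r^*$ has at most $r$ rows, and for an exterior generator it is fact (c) of Section \ref{sec:recollections}. So the Schur functors in $N'$ have at most $t+p+q$ rows. By fact (a),
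\[\ell(\nu)\leq(m+1-q+2g)+(t+p+q)=m+2g+1+t+p.\]
Since $p\leq t-q<t$, this is a contradiction.
\end{proof}

\section{Relation to secondary representation stability}\label{sec:secondary}

We now allow any $b\geq1$ again, and prove Theorem \ref{thm:range}. The module $\cW[2]_i(M)[U]$ is the part of $H(\overline C)$ with $n-2m=i$, acted on by $\Lambda(L_2)$. The lower bound will come from Lemma \ref{lem:primitive}. For the upper bound, we first show that this module is detected on a super vector space of size linear in $i$.

\begin{lemma}\label{lem:hook}
Every Schur functor $S_\lambda$ which occurs in $\cW[2]_i(M)[U]$ has $\delta(\lambda)\leq3i$.
\end{lemma}

\begin{proof}
By \eqref{eqn:ss}, $S_\lambda(E)$ occurs in the tensor product of some $S_\mu(E)\subset H(K^0)$ with a product of generators of $N\otimes\Sym(L^*\otimes J^*)$. The first factor contributes $j(\mu)$ to $n-2m$. A symmetric generator of rank $r$ contributes $r$, and an exterior one contributes $r-2\geq r/3$. Hence $|\lambda|-|\mu|\leq3(i-j(\mu))$. Using Lemma \ref{lem:strips}(iii),
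\[\delta(\lambda)\leq\delta(\mu)+|\lambda|-|\mu|\leq j(\mu)+3(i-j(\mu))\leq3i.\qedhere\]
\end{proof}

Next we need a bound for syzygies over the ring of functions on square matrices. Let $U_0$ and $U_1$ be vector spaces of dimension $h$, and put $\cO=\Sym(U_0\otimes U_1)$.

\begin{lemma}\label{lem:kernel}
Let $X$ and $X'$ be finite-dimensional polynomial representations of $\GL(U_0)\times\GL(U_1)$. Suppose that every $S_\mu(U_0)\otimes S_\nu(U_1)\subset X$ has $\mu_1,\nu_1\leq w$. Then the kernel of an equivariant $\cO$-linear map $\cO\otimes X\to\cO\otimes X'$ is generated by subrepresentations $S_\alpha(U_0)\otimes S_\beta(U_1)$ with
\[|\alpha|+|\beta|\leq wh(2h+3).\]
\end{lemma}

\begin{proof}
Let $Z$ be the kernel and $\cO_+$ the augmentation ideal. Let $P(\alpha,\beta)\subset\cO\otimes X$ be the space of highest weight vectors of weight $(\alpha,\beta)$. By the Cauchy formula,
\[\dim P(\alpha,\beta)=\sum_{(\mu,\nu)}\sum_\kappa c^\alpha_{\kappa\mu}c^\beta_{\kappa\nu},\]
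where $(\mu,\nu)$ runs over the summands of $X$ and the $c$'s are Littlewood--Richardson coefficients. By fact (a), for a non-zero term both $\alpha_a$ and $\beta_a$ lie in $[\kappa_a,\kappa_a+w]$ for every $a$. In particular $|\beta|\leq|\alpha|+hw$ whenever $P(\alpha,\beta)\neq0$.

Suppose that $P(\alpha,\beta)\neq0$ and that $\alpha_k-\alpha_{k+1}>2w$ for some $k\leq h$, where we put $\alpha_{h+1}=\beta_{h+1}=0$. Then each non-zero term has
\[\kappa_k\geq\alpha_k-w>\alpha_{k+1}+w\geq\max(\alpha_{k+1},\beta_{k+1}).\]
Subtract $1$ from the first $k$ parts of $\alpha$, $\beta$ and $\kappa$, to get partitions $\alpha'$, $\beta'$ and $\kappa'$. In both $\alpha/\kappa$ and $\alpha'/\kappa'$, the first $k$ rows share no column with the remaining rows. So these two skew shapes have the same Schur function, and $c^\alpha_{\kappa\mu}=c^{\alpha'}_{\kappa'\mu}$. The same holds for $\beta$, and therefore
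\[\dim P(\alpha,\beta)\leq\dim P(\alpha',\beta').\]

The leading $k\times k$ minor $\Delta_k\in\cO$ is a highest weight vector, and multiplication by it is an injection $P(\alpha',\beta')\to P(\alpha,\beta)$. Hence it is a bijection. If $\Delta_kz\in Z$ then $z\in Z$, because $\cO\otimes X'$ is torsion-free. Thus $Z\cap P(\alpha,\beta)\subset\cO_+Z$.

We conclude that each $S_\alpha(U_0)\otimes S_\beta(U_1)$ in $Z/\cO_+Z$ has $\alpha_k-\alpha_{k+1}\leq2w$ for all $k\leq h$. So $|\alpha|\leq wh(h+1)$, and $|\alpha|+|\beta|\leq2wh(h+1)+hw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
For the lower bound, put $k=\lfloor i/4g\rfloor$ and $s=i-2gk\geq i/2$. The primitive classes which Lemma \ref{lem:primitive} gives for $\lambda(s,k)$ have $n-2m=i$, and their rank is
\[n=i+2ks+k(k+1)\geq i(k+1)>\frac{i^2}{4g}.\]

For the upper bound, let $\overline C^{(i)}$ be the part of $\overline C$ with $n-2m=i$. The differential maps $\overline C^{(i)}$ to $\overline C^{(i-2)}$ and is $\Lambda(L_2)$-linear. We have $\overline C^{(i)}=\Lambda(L_2)\otimes Y_i$, where $Y_i$ is the part of $\Lambda(L_{\geq3})\otimes\Sym(L\otimes H_1(M))$ with $n-2m=i$. As in the proof of Lemma \ref{lem:hook}, $Y_i$ is concentrated in ranks $\leq3i$.

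Put $h=3i$ and evaluate on a super vector space $U=U_0\oplus U_1$ of dimension $(h|h)$. The odd part of $L_2=\Lambda^2U$ is $U_0\otimes U_1$, so it generates a polynomial subalgebra $\cO\subset\Lambda(L_2)$. Thus
\[\overline C^{(i)}=\cO\otimes X_i,\qquad X_i\coloneqq\Lambda(\Lambda^2U_0\oplus\Sym^2U_1)\otimes Y_i(U).\]
A basis vector of $U_0$ or $U_1$ occurs at most $h+1$ times in a monomial of the first factor of $X_i$, and at most $3i$ times in one of the second. So Lemma \ref{lem:kernel} applies to $\partial\colon\cO\otimes X_i\to\cO\otimes X_{i-2}$ with $w=6i+1$. The cycles, and hence also the homology, are therefore generated over $\cO$ in ranks at most
\[(6i+1)\cdot3i\cdot(6i+3)=9i(2i+1)(6i+1).\]
So in all larger ranks, the indecomposables of $\cW[2]_i(M)$ vanish on this super vector space. By Lemma \ref{lem:hook} and fact (b), every Schur functor occurring in them is non-zero on it. Hence they vanish altogether in those ranks.
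\end{proof}

\begin{remark}
We have not determined the exact growth of $n_i$ between the quadratic and the cubic bound. Our methods also say nothing about non-orientable surfaces, or about coefficients in a field of positive characteristic.
\end{remark}

\begin{remark}
The failure in Theorem \ref{thm:main} is caused by passing to homology before taking indecomposables. The complex $C$ is free over $\Lambda(L_{\leq d})$, and its indecomposables $\Lambda(L_{>d})\otimes\Sym(L\otimes H_1(M))$ vanish on the line $n=dm+i$ once $n>(d+1)i$, in any genus. So the derived form of higher order stability, in the sense of \cite{GKRW,Ho}, holds with a linear range. Theorems \ref{thm:main} and \ref{thm:range} show that neither its conclusion for $d\geq3$, nor its range for $d=2$, carries over to the homology groups.
\end{remark}

\begin{thebibliography}{GKRW19}

\bibitem[BMW22]{BMW} A.~Bianchi, J.~Miller, and J.~C.~H. Wilson, \emph{Mapping class group actions on configuration spaces and the Johnson filtration}, Trans. Amer. Math. Soc. \textbf{375} (2022).

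\bibitem[BR87]{BR} A.~Berele and A.~Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. \textbf{64} (1987), 118--175.

\bibitem[BRY22]{BRY} Yu.~Berest, A.~C. Ramadoss, and W.-K. Yeung, \emph{Representation homology of topological spaces}, Int. Math. Res. Not. (2022).

\bibitem[CEF15]{CEF} T.~Church, J.~S. Ellenberg, and B.~Farb, \emph{FI-modules and stability for representations of symmetric groups}, Duke Math. J. \textbf{164} (2015), 1833--1910.

\bibitem[FN62]{FN} R.~Fox and L.~Neuwirth, \emph{The braid groups}, Math. Scand. \textbf{10} (1962), 119--126.

\bibitem[Get99]{Get} E.~Getzler, \emph{Resolving mixed Hodge modules on configuration spaces}, Duke Math. J. \textbf{96} (1999), 175--203.

\bibitem[GKRW19]{GKRW} S.~Galatius, A.~Kupers, and O.~Randal-Williams, \emph{$E_2$-cells and mapping class groups}, Publ. Math. IH\'ES \textbf{130} (2019), 1--61.

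\bibitem[Ho20]{Ho} Q.~P. Ho, \emph{Higher representation stability for ordered configuration spaces and twisted commutative factorization algebras}, arXiv preprint, 2020.

\bibitem[KKM21]{KKM} I.~Klang, A.~Kupers, and J.~Miller, \emph{The May--Milgram filtration and $\cE_k$-cells}, Algebr. Geom. Topol. \textbf{21} (2021).

\bibitem[Knu18]{Kn} B.~Knudsen, \emph{Higher enveloping algebras}, Geom. Topol. \textbf{22} (2018), 4013--4066.

\bibitem[Mas12]{Mas} G.~Massuyeau, \emph{Infinitesimal Morita homomorphisms and the tree-level of the LMO invariant}, Bull. Soc. Math. France \textbf{140} (2012), 101--161.

\bibitem[Mor07]{Mor} T.~Moriyama, \emph{The mapping class group action on the homology of the configuration spaces of surfaces}, J. Lond. Math. Soc. (2) \textbf{76} (2007), 451--466.

\bibitem[MW19]{MW} J.~Miller and J.~C.~H. Wilson, \emph{Higher-order representation stability and ordered configuration spaces of manifolds}, Geom. Topol. \textbf{23} (2019), 2519--2591.

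\bibitem[NSS19]{NSS} R.~Nagpal, S.~V Sam, and A.~Snowden, \emph{Noetherianity of some degree two twisted skew-commutative algebras}, Selecta Math. (N.S.) \textbf{25} (2019).

\bibitem[Pag22]{Pag} R.~Pagaria, \emph{Asymptotic growth of Betti numbers of ordered configuration spaces of an elliptic curve}, Eur. J. Math. \textbf{8} (2022).

\bibitem[SSW13]{SSW} S.~V Sam, A.~Snowden, and J.~Weyman, \emph{Homology of Littlewood complexes}, Selecta Math. (N.S.) \textbf{19} (2013), 655--698.

\bibitem[Tot96]{Tot} B.~Totaro, \emph{Configuration spaces of algebraic varieties}, Topology \textbf{35} (1996), 1057--1067.

\bibitem[Waw20]{Waw} N.~Wawrykow, \emph{Secondary representation stability and the ordered configuration space of the once-punctured torus}, arXiv preprint, 2020.

\end{thebibliography}

\end{document}
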